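\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The derivative of a killed semigroup in rough domains]{A probabilistic representation of the derivative of a killed diffusion semigroup in rough moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the gradient of a killed diffusion semigroup in any dimension, without ellipticity, in domains that are Lipschitz in space and merely continuous in time. The representation holds path by path: the derivative of the killed flow is a measure, obtained by transporting the gradient of the test function along a reflected flow, with the cofactor of its Jacobian as weight. When the boundary is smooth and non-characteristic, we also obtain a formula at every starting point, boundary points included. It extends to functionals of several times and, in the elliptic case, gives a Bismut-Elworthy-Li formula.
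\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\mathcal F,\PP)$, and let $X_t(x)$, $0\le t\le T$, be the stochastic flow of
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma_k(t,X_t)\,dW^k_t,\qquad X_0=x\in\R^d .
\end{equation}
The index $k$ is summed, and the coefficients are smooth and bounded together with all their derivatives. The chain rule gives
\[
\nabla\,\E[f(X_T(x))]=\E\big[\nabla X_T(x)^{\top}\nabla f(X_T(x))\big].
\]
This formula needs no ellipticity, and it is the mean of an identity that holds for each realisation of $W$. We look for a formula with the same two properties when the diffusion is killed. Given open sets $D_t\subset\R^d$ and a function $f$ that vanishes on $\partial D_T$, put
\[
\tau(x)=\inf\{t\in[0,T]:X_t(x)\notin D_t\},\qquad
P_Tf(x)=\E\big[f(X_T(x))1_{(\tau(x)>T)}\big],
\]
with $\inf\emptyset=\infty$.

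For an elliptic diffusion on a fixed half-line $(L,\infty)$, Crisan and Kohatsu-Higa \cite{CK1} proved that
\begin{equation}\label{ck}
\partial_xP_Tf(x)=\E[f'(Y_T)\Psi_T],\qquad
\frac{d\Psi_t}{\Psi_t}=b'(Y_t)\,dt+\sigma'(Y_t)\,dW_t+\frac{2b}{\sigma^2}(L)\,dl_t ,
\end{equation}
where $Y$ is the reflected diffusion and $l$ is its regulator. In \cite{CK2} they treated a half-space, where $\Psi$ becomes a matrix with jumps. The programme announced in \cite{CK1} goes further. It asks for domains of general shape, for an interpretation of the weight as the derivative of a flow, and for boundaries that move and become as irregular as a rough path. It also asks for functionals of several times and for the uniqueness of $\Psi$. We answer these questions by means of two formulas.

\begin{itemize}
\item The first is our main result (Theorem \ref{th:flow}). Let $D_t$ be Lipschitz in space and continuous in time, with no condition on the modulus of continuity. No non-degeneracy is assumed, either inside the domain or at its boundary. Let $Z$ be the flow obtained by running \eqref{sde} backwards from time $T$ and reflecting it along any smooth field transversal to the boundary. Then, almost surely, the killed flow has a derivative in the sense of measures, and
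\begin{equation}\label{main}
D\big[f(X_T)1_{(\tau>T)}\big]=(Z_T)_{\#}\big(\cof\nabla Z_T(y)\,\nabla f(y)\,dy\big).
\end{equation}
Here $\cof$ is the cofactor matrix and $\#$ denotes the image of a measure. Taking expectations represents the gradient of $P_Tf$ and bounds its total mass by $C\|\nabla f\|_{L^1}$.

\item The second (Theorem \ref{th:point}) assumes that the moving boundary is smooth and that the noise does not vanish in the normal direction. The diffusion may still be degenerate in all other directions. Then
\begin{equation}\label{second}
\nabla P_Tf(x)=\E\big[\Psi_T^{\top}\nabla f(Y_T)\big]\qquad\text{for every }x\in\overline{D}_0 ,
\end{equation}
where $Y$ starts at $x$ and is reflected in the conormal direction. The matrix $\Psi$ solves a linear equation with bounded coefficients and no local time. We deduce a formula for functionals of several times, the uniqueness of the weight in \eqref{ck}, and a Bismut-Elworthy-Li (BEL) formula valid on the boundary.
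\end{itemize}

Formula \eqref{main} rests on two observations. A reflected flow crushes to a set of volume zero all the points whose paths meet the boundary, so its Jacobian determinant performs the killing. Moreover, this determinant is a divergence, by the Piola identity. One integration by parts then moves the derivative onto $f$. The boundary is never differentiated twice, nor at all in time.

In dimension one the cofactor equals $1$, and \eqref{main} is the differentiated form of the duality between absorbing and reflecting barriers due to Siegmund \cite{Sie}; see \cite{STW,BCS} for irregular barriers. The action of stochastic flows on differential forms is a familiar tool when there is no boundary \cite{Elw}. Normally reflected flows in smooth or flat domains were differentiated in \cite{DZ,Bur,And,Pil}, and the degeneration of their Jacobian at the boundary is known from those works. Our estimate for the reflected flow adapts the test function of Dupuis and Ishii \cite{DI} and the exponential weight of Lions and Sznitman \cite{LS}; see also \cite{LO}. We have not found \eqref{main} in the literature for $d\ge2$.

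For elliptic diffusions in fixed smooth domains, \eqref{second} is close to the Feynman-Kac formulas for differential forms in \cite{Air,IW,Hsu,dL}. We borrow from them the idea of resetting part of the derivative at each visit to the boundary. Gradient estimates for degenerate diffusions at a non-characteristic boundary are classical \cite{Fre,Kry}; what is added here is the formula. Earlier BEL formulas for killed diffusions include the interior formula of \cite{Tha} and the one-dimensional formulas of \cite{FKL,CK1}.

In a rough domain we obtain the gradient as a measure, and we claim no formula at individual boundary points. The examples of Section \ref{sec:simple} show that in this generality the gradient need not be a function, and that Lipschitz regularity in space cannot be weakened to H\"older regularity. We work with smooth coefficients throughout, whereas \cite{CK1} needs only two derivatives.

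\section{Simple cases and two counterexamples}\label{sec:simple}

Let $X_t=x+W_t$ and $D_t=\{x_d>\varphi(t,x')\}$, where $x=(x',x_d)$ and $\varphi$ is continuous and uniformly Lipschitz in $x'$. The point $x$ survives exactly when
\[
x_d>\Phi(x'):=\max_{t\le T}\big(\varphi(t,x'+W'_t)-W^d_t\big).
\]
For $f\in C^1_c(D_T)$, the derivative of $f(x+W_T)1_{(x_d>\Phi(x'))}$ has a bulk part and a surface part. The surface part lies on the graph of $\Phi$ and equals
\begin{equation}\label{surface}
f\big((x',\Phi(x'))+W_T\big)\,(-\nabla\Phi(x'),1)\,dx' .
\end{equation}
Now run the path backwards from $y\in D_T$ and reflect it vertically. By Skorokhod's formula it ends at
\[
Z_T(y)=\big(y'-W'_T,\ \max\{y_d-W^d_T,\ \Phi(y'-W'_T)\}\big).
\]
Thus $Z_T$ sends a whole vertical segment to each point of the graph of $\Phi$. On this segment $\cof\nabla Z_T\,\nabla f=\partial_df\,(-\nabla\Phi,1)$, and integration along it gives \eqref{surface}. This proves \eqref{main} in the present case. When $\varphi=0$, the cofactor switches from the identity to the projection on the normal once the boundary is hit. This is the kind of jump found in \cite{CK2}.

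For the counterexamples, take $d=2$ and $X_t=x+(0,W_t)$. Let $f(x)=\zeta(x_1)\eta(x_2)$ be smooth and compactly supported, with $\zeta=1$ near $1$ and with $\eta\ge0$ nonzero and supported in $(2,3)$. If $p_T$ is the Gaussian kernel, killing at a level $\ell<z\wedge2$ gives
\[
F(\ell,z)=\int\eta(y)\big[p_T(y-z)-p_T(y+z-2\ell)\big]dy,\qquad \partial_\ell F<0 .
\]

First let $D$ be the complement of the closed unit disc, and fix $x_2>0$. Then $P_Tf(x)$ tends to $F(0,x_2)$ as $x_1\uparrow1$, and to the larger value $\int\eta(y)p_T(y-x_2)dy$ as $x_1\downarrow1$. So the gradient has a singular part even in a smooth domain, and \eqref{second} fails without the condition on the normal noise.

Next let $D=\{x_2>\varphi(x_1)\}$, where $-1\le\varphi\le0$ is a nowhere differentiable function that is H\"older continuous with a given exponent less than $1$. For $x_1$ near $1$ and $x_2>0$ we have $P_Tf(x)=F(\varphi(x_1),x_2)$, which has infinite variation in $x_1$. In this domain the gradient is not a measure.

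\section{Notation, assumptions and the push-forward formula}\label{sec:not}

We write $\nabla$ for the spatial gradient of a function or the Jacobian matrix of a map, and $Du$ for a distributional gradient. For an invertible matrix, $\cof M=(\det M)(M^{-1})^\top$. Put
\[
a=\sigma_k\sigma_k^\top,\qquad \cL=\partial_t+\tfrac12\,a:\nabla^2+b\cdot\nabla .
\]
The filtration $(\mathcal F_t)$ is the augmented filtration of the driving Brownian motion. Constants $C$ depend only on $T$, the dimensions, the coefficients and the data in the assumptions. The domain is described by
\[
D_t=\{x:h(t,x)>0\},\qquad \Sigma=\{(t,x):h(t,x)=0\}.
\]

\medskip
\noindent\textbf{Assumption (H).} \emph{The function $h$ is bounded and uniformly continuous on $[0,T]\times\R^d$, and Lipschitz in $x$ uniformly in $t$. There are $c>0$ and a vector field $V\in C_b^\infty([0,T]\times\R^d)$ such that, for every $t$,
\[
V(t,\cdot)\cdot\nabla h(t,\cdot)\ge1\quad\text{a.e. on }\{|h(t,\cdot)|<c\}.
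\]}

Under (H), the zero set of $h(t,\cdot)$ is $\partial D_t$.

\begin{remark}
Suppose that the space-time domain is bounded and that, near each point of its lateral boundary, it has the form $\{x_d>\varphi(t,x')\}$ in some orthonormal coordinates. Suppose that $\varphi$ is continuous and uniformly Lipschitz in $x'$. Then (H) holds with $h$ the truncated signed distance to $\partial D_t$. Indeed, near the boundary $\nabla h$ is directed along the segment to a nearest boundary point. By the cone property, its scalar product with the vertical direction of any chart around that point is bounded below. So we may take for $V$ a large multiple of the field obtained by patching these directions with a smooth partition of unity.

In particular, (H) covers a bounded Lipschitz domain translated along an arbitrary continuous path, for example a Brownian or fractional Brownian path. It also covers the graphs of Section \ref{sec:simple} when $\varphi$ is uniformly continuous.
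\end{remark}

The reflected equation with data $(b,\sigma,h,V,W)$ is
\begin{equation}\label{ref}
dY_t=b(t,Y_t)\,dt+\sigma_k(t,Y_t)\,dW_t^k+V(t,Y_t)\,dl_t,\qquad Y_t\in\overline D_t .
\end{equation}
The process $l$ is continuous and non-decreasing, starts from $0$, and grows only at \emph{contact times}, that is, when $(t,Y_t)\in\Sigma$.

We recall from \cite[Chapter 4]{Kun} that $X_t$ is a flow of smooth diffeomorphisms, and that $s\mapsto X_{T-s}\circ X_T^{-1}$ is the flow of \eqref{sde} with the reversed data
\[
\check b(s,\cdot)=\big(-b+(\nabla\sigma_k)\sigma_k\big)(T-s,\cdot),\qquad
\check\sigma_k(s,\cdot)=\sigma_k(T-s,\cdot),\qquad \check W_s=W_{T-s}-W_T .
\]
Let $Z_s(y)$, $y\in\overline D_T$, solve \eqref{ref} with these data and with $h(T-s,\cdot)$ and $V(T-s,\cdot)$. Lemma \ref{lem:flow} below shows that $Z$ exists and that $Z_T$ is a Sobolev map.

\begin{theorem}[push-forward formula]\label{th:flow}
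Assume (H), and let $f\in W_0^{1,1}(D_T)$. Almost surely, the function
\[
u(x)=f(X_T(x))1_{(\tau(x)>T)}
\]
belongs to $BV(\R^d)$ and satisfies \eqref{main}. For every $p<\infty$,
\begin{equation}\label{bv}
\big\|\,|Du|(\R^d)\,\big\|_{L^p(\Omega)}\le C_p\|\nabla f\|_{L^1(D_T)} .
\end{equation}
Consequently $P_Tf\in BV(\R^d)$ and, for every Borel set $B\subset\R^d$,
\begin{equation}\label{mean}
DP_Tf(B)=\int_{D_T}\E\big[1_B(Z_T(y))\cof\nabla Z_T(y)\big]\,\nabla f(y)\,dy .
\end{equation}
\end{theorem}

The proof is given in the next section. If $a$ is elliptic, then $P_Tf$ is smooth in $D_0$, and \eqref{mean} gives its gradient at every interior point when $B$ shrinks to that point. Since \eqref{main} holds path by path, one may also condition on part of the noise. The bound \eqref{bv} then holds for the conditional expectation of $u$.

\section{The reflected flow and preparatory lemmas}

The two lemmas of this section concern \eqref{ref} with general data satisfying (H). We then apply them to the reversed data. The first one is proved in the Appendix.

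\begin{lemma}\label{lem:flow}
For each $x\in\overline D_0$, equation \eqref{ref} has a unique strong solution $Y_t(x)$ starting from $x$. For every even integer $p\ge6$, all $t\le T$ and all $\varepsilon>0$,
\begin{equation}\label{lip}
\E|Y_t(x)-Y_t(y)|^p+\varepsilon^p\,\PP\Big(\sup_{s\le T}|Y_s(x)-Y_s(y)|>\varepsilon\Big)\le C_p|x-y|^p .
\end{equation}
The map $Y_T$ has a continuous version on $D_0$ that belongs to $W^{1,p}_{\rm loc}(D_0)$ for all $p<\infty$, and $\E|\nabla Y_T(y)|^p\le C_p$ for a.e.\ $y$.
\end{lemma}

Let $\phi_t$ be the flow of the same equation without reflection, and define the random open set
\[
G=\{y:\phi_t(y)\in D_t\text{ for all }t\le T\}.
\]

\begin{lemma}\label{lem:collapse}
Almost surely, $Y_T=\phi_T$ on $G$, and $\det\nabla Y_T=0$ a.e.\ on $D_0\setminus G$.
\end{lemma}

\begin{proof}
The first assertion follows from uniqueness and continuity. For the second, put
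\[
H_t(z)=h(t,\phi_t(z)),\qquad U_t(z)=\nabla\phi_t(z)^{-1}V(t,\phi_t(z)).
\]
Both are continuous in $(t,z)$, and $H_t$ is locally Lipschitz uniformly in $t$. By (H), $U_t\cdot\nabla H_t\ge1$ a.e.\ on $\{|H_t|<c\}$.

We first define a null set that does not depend on the starting point. Consider the countably many triples $(I,B,e)$, where $I\subset[0,T]$ is a closed interval with endpoints in $T\mathbb Q$, $B$ is a ball with rational centre and radius, and $e\in\mathbb Q^d\setminus\{0\}$. Write $H_I=\min_{t\in I}H_t$. Call a triple \emph{good} if
\[
H_I(z+se)\ge H_I(z)+s/2\qquad\text{whenever }s>0\text{ and }z,\ z+se\in B.
\]
For a good triple, the set $B\cap\{H_I=0\}$ meets each line parallel to $e$ at most once. Hence the union $N$ of these sets over all good triples has Lebesgue measure zero.

Fix $y\in D_0$ and let $z_t=\phi_t^{-1}(Y_t(y))$. The It\^o-Wentzell formula gives, almost surely,
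\[
dz_t=U_t(z_t)\,dl_t,\qquad H_t(z_t)\ge0 .
\]
Suppose that $y\notin G$, and let $\rho\le T$ be the last contact time. Then $z_t=z_T$ for $t\ge\rho$, and $H_\rho(z_T)=0$. By continuity, we can choose a ball $B\ni z_T$, an interval $I$ that is a neighbourhood of $\rho$ in $[0,T]$, both as above, and a closed ball $\mathcal E$ centred at $U_\rho(z_T)$, such that
\begin{equation}\label{mono}
e\cdot\nabla H_t\ge\tfrac12\quad\text{a.e. on $B$, for all }t\in I,\ e\in\mathcal E .
\end{equation}
After shrinking $I$, we also have $z_t\in B$ and $U_t(z_t)\in\mathcal E$ for $t\in I$.

For $t\in I$ with $t<\rho$, the convexity of $\mathcal E$ gives $z_T-z_t=(l_\rho-l_t)e$ for some $e\in\mathcal E$. By \eqref{mono}, $H_t(z_T)\ge H_t(z_t)\ge0$. For $t\ge\rho$ we have $H_t(z_T)=H_t(z_t)\ge0$, with equality at $\rho$. Thus $H_I(z_T)=0$. By \eqref{mono} again, $(I,B,e)$ is good for any rational $e\in\mathcal E$. Therefore $z_T\in N$.

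By Fubini's theorem, almost surely $Y_T(y)$ lies in the null set $\phi_T(N)$ for a.e.\ $y\in D_0\setminus G$. Outside a null set, the domain of a Sobolev map splits into countably many measurable pieces, on each of which the map and its gradient agree with those of a Lipschitz map \cite[Chapter 6]{EG}. The area formula on these pieces gives $\int_{D_0\setminus G}|\det\nabla Y_T|\,dy=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}]
Apply both lemmas to the reversed data. Then $G=X_T(\{\tau>T\})$ and $Z_T=X_T^{-1}$ on $G$, while $\det\nabla Z_T=0$ a.e.\ on $D_T\setminus G$.

Suppose first that $f\in C_c^\infty(D_T)$, and let $w\in C_c^\infty(\R^d;\R^d)$. For a smooth map $\psi$, the rows of $\cof\nabla\psi$ are divergence free. This is the Piola identity, and it gives
\[
\dv\big((\cof\nabla\psi)^\top w(\psi)\big)=(\dv w)(\psi)\,\det\nabla\psi .
\]
Hence
\begin{equation}\label{piola}
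\int f\,(\dv w)(\psi)\det\nabla\psi\,dy=-\int w(\psi)\cdot\cof\nabla\psi\,\nabla f\,dy .
\end{equation}
Both sides are continuous in $\psi\in W^{1,p}_{\rm loc}(D_T)$ for $p>d$. So, almost surely, \eqref{piola} holds for $\psi=Z_T$ and all $w$. In the left-hand side only $G$ contributes, and there $\det\nabla Z_T>0$. The substitution $y=X_T(x)$ gives
\[
\int_{\R^d}u\,\dv w\,dx=-\int_{D_T}w(Z_T)\cdot\cof\nabla Z_T\,\nabla f\,dy ,
\]
which is \eqref{main}.

For any $f\in W^{1,1}_0(D_T)$, Lemma \ref{lem:flow} and Minkowski's inequality give
\[
\Big\|\int_{D_T}|\cof\nabla Z_T|\,|\nabla f|\,dy\Big\|_{L^p(\Omega)}\le C_p\|\nabla f\|_{L^1}.
\]
Moreover,
\[
\E\|u\|_{L^1}\le\sup_y\E[\det\nabla X_T^{-1}(y)]\,\|f\|_{L^1}\le C\|f\|_{L^1}.
\]
Approximate $f$ in $W^{1,1}$ by functions in $C_c^\infty(D_T)$. By these two bounds, both sides of \eqref{main} converge almost surely along a subsequence, as distributions. This proves \eqref{main} and \eqref{bv}. Taking expectations gives \eqref{mean}.
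\end{proof}

\section{The derivative process}\label{sec:der}

We turn to \eqref{second}. From now on we make the following assumption.

\medskip
\noindent\textbf{Assumption (N).} \emph{We have $h\in C_b^\infty([0,T]\times\R^d)$ and, for some $c>0$,
\[
A:=\nabla h\cdot a\nabla h\ge c\quad\text{on }\{|h|<c\}.
\]}

Fix a smooth function $\omega\ge c/2$ with $\omega(s)=s$ for $s\ge c$, and set
\[
\gamma=\frac{a\nabla h}{\omega(A)},\qquad g=h-\frac{\cL h}{\omega(A)}\,h^2 .
\]
Then (H) holds with the conormal field $V=\gamma$. The correction in $g$ is chosen so that
\begin{equation}\label{g}
g=0,\qquad \nabla g=\nabla h,\qquad \gamma\cdot\nabla g=1,\qquad \cL g=0\qquad\text{on }\Sigma .
\end{equation}
Let $Y$ solve \eqref{ref} with $V=\gamma$ and $Y_0=x\in\overline D_0$. Its first contact time is $\tau$, and $Y=X$ before $\tau$. Let $\rho_t$ be the last contact time in $[0,t]$, with $\rho_t=-\infty$ if there is none.

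Given $v\in\R^d$, consider the following system for continuous adapted processes $K$ in $\R^d$ and $\alpha$ in $\R$. All coefficients are evaluated at $(t,Y_t)$.
\begin{align}
dK_t&=\nabla b\,\xi_t\,dt+\nabla\sigma_k\,\xi_{t-}\,dW^k_t,& K_0&=v,\label{K}\\
d\alpha_t&=\nabla(\cL g)\cdot\xi_t\,dt+\nabla(\sigma_k\cdot\nabla g)\cdot\xi_{t-}\,dW^k_t,& \alpha_0&=\nabla g(0,x)\cdot v,\label{al}
\end{align}
where
\begin{equation}\label{xi}
\xi_t=\begin{cases}K_t,&t<\tau,\\ \alpha_{\rho_t}\gamma(\rho_t,Y_{\rho_t})+K_t-K_{\rho_t},&t\ge\tau.\end{cases}
\end{equation}
The process $\xi$ is c\`adl\`ag and adapted. It depends linearly on $(K,\alpha)$, and
\begin{equation}\label{sup}
|\xi_t|\le C\sup_{s\le t}(|K_s|+|\alpha_s|).
\end{equation}
Picard iteration and Gronwall's lemma therefore give a unique solution, with
\[
\E\sup_{t\le T}|\xi_t|^p\le C_p|v|^p\qquad\text{uniformly in }x.
\]
The \emph{derivative process} is the matrix $\Psi_t$ defined by $\xi_t=\Psi_tv$.

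We need three lemmas, whose proofs are in the Appendix. The second is a form of the balayage formula of Az\'ema and Yor \cite{AY}.

\begin{lemma}\label{lem:contact}
For each $t\in(0,T]$, $\PP(Y_t\in\partial D_t)=0$. Almost surely, every contact time in $[0,T)$ belongs to the support of $dl$.
\end{lemma}

\begin{lemma}\label{lem:bal}
Let $U$ be a continuous semimartingale that vanishes at contact times, and let $j$ be continuous and adapted. Put $j^*_t=j_{\rho_t}$ for $t\ge\tau$ and $j^*_t=0$ for $t<\tau$. Then $j^*_tU_t=\int_0^tj^*_{s-}\,dU_s$.
\end{lemma}

\begin{lemma}\label{lem:cont}
For each $t\in(0,T]$, the variables $Y_t$, $1_{(\tau>t)}$ and $\Psi_t$ are continuous functions of $x\in\overline D_0$ with values in $L^2(\Omega)$.
\end{lemma}

The next result is the It\^o formula for the pair $(Y,\xi)$.

\begin{proposition}\label{prop:ito}
We have $\alpha_t=\nabla g(t,Y_t)\cdot\xi_t$ for all $t$. If $u$ is smooth on $\{h\ge0\}$ and vanishes on $\Sigma$, then $\nabla u(t,Y_t)\cdot\xi_t$ is a continuous semimartingale starting from $\nabla u(0,x)\cdot v$, and
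\begin{equation}\label{ito}
d(\nabla u\cdot\xi_t)=\nabla(\cL u)\cdot\xi_t\,dt+\nabla(\sigma_k\cdot\nabla u)\cdot\xi_{t-}\,dW^k_t+\frac{2\cL u}{A}\,\alpha_t\,dl_t .
\end{equation}
\end{proposition}

\begin{proof}
For a smooth vector field $q$, write $q_t=q(t,Y_t)$ and define
\[
J_t(q)=q_0\cdot v+\int_0^t\xi_{s-}\cdot dq_s+\int_0^tq_s\cdot dK_s+\sum_i[q^i,K^i]_t .
\]
This is what the product rule would give for $q_t\cdot\xi_t$ if there were no resetting. Since $\xi_{t-}=\alpha_t\gamma$ for $dl$-almost every $t$, It\^o's formula shows that for any smooth $u$
\begin{equation}\label{J}
dJ(\nabla u)=\nabla(\cL u)\cdot\xi\,dt+\nabla(\sigma_k\cdot\nabla u)\cdot\xi_-\,dW^k+\alpha\,\nabla^2u(\gamma,\gamma)\,dl .
\end{equation}
In particular,
\begin{equation}\label{alJ}
d\alpha=dJ(\nabla g)-\alpha\,\nabla^2g(\gamma,\gamma)\,dl .
\end{equation}

\emph{Step 1: the identity for $\alpha$.} At time $0$ and at contact times, $\alpha=\nabla g\cdot\xi$ by \eqref{g} and \eqref{xi}. Between a rational time and the next contact time, both $l$ and $\xi-K$ are constant. There $\nabla g\cdot\xi$ and $\alpha$ have the same increments, by \eqref{alJ}. Letting the rational time decrease to the beginning of its excursion proves the identity.

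\emph{Step 2: fields that vanish on $\Sigma$.} We have $\xi=K+j^*$ with $j=\alpha\gamma-K$. If $q=0$ on $\Sigma$, the product rule for $q\cdot K$ and Lemma \ref{lem:bal} give $q_t\cdot\xi_t=J_t(q)$.

\emph{Step 3: the gradient of $u$.} Put $\beta=\gamma\cdot\nabla u$ and $q=\nabla u-\beta\nabla g$. Then $q=0$ on $\Sigma$, so Steps 1 and 2 give $\nabla u\cdot\xi=\beta\alpha+J(q)$. The product rule and Step 1 also give
\[
dJ(\beta\nabla g)=\beta\,dJ(\nabla g)+\alpha\,d\beta+d[\beta,\alpha].
\]
Combining this with \eqref{alJ}, we get
\begin{equation}\label{step3}
d(\nabla u\cdot\xi)=dJ(\nabla u)-\beta\alpha\,\nabla^2g(\gamma,\gamma)\,dl .
\end{equation}

\emph{Step 4: the boundary term.} Fix $(t,z)\in\Sigma$ and let $w=u-\beta(t,z)g$. This function vanishes on $\Sigma$, so its space-time gradient at $(t,z)$ is a multiple of that of $h$. As $\nabla w(t,z)=0$, the multiple is zero. Consequently $\nabla^2w(t,z)$ vanishes on pairs of vectors tangent to $\partial D_t$, and
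\[
\nabla^2w=\nabla h\,\zeta^\top+\zeta\,\nabla h^\top
\]
for some vector $\zeta$. At $(t,z)$, by \eqref{g},
\[
\cL u=\cL w=\tfrac12a:\nabla^2w=A\,\gamma\cdot\zeta,\qquad \nabla^2w(\gamma,\gamma)=2\gamma\cdot\zeta .
\]
Hence $(\nabla^2u-\beta\nabla^2g)(\gamma,\gamma)=2\cL u/A$ on $\Sigma$. With \eqref{J} and \eqref{step3}, this proves \eqref{ito}.
\end{proof}

Thus $\xi$ follows the linearised equation inside the domain, and at each contact it is projected on the conormal, parallel to the boundary. On a half-line, \eqref{ito} with $u=x-L$ is the equation for $\Psi$ in \eqref{ck}. For Brownian motion, with $u$ and $h$ equal to the distance to the boundary near $\Sigma$, the factor $2b/\sigma^2$ is replaced by $2\partial_th+\Delta h$. This combines the velocity and the mean curvature of the boundary.

Let $\Psi_{s,t}$ be the derivative process constructed from $(Y_r)_{r\ge s}$. By the first assertion of Proposition \ref{prop:ito}, the pair $(\xi_s+K_t-K_s,\alpha_t)_{t\ge s}$ solves \eqref{K}--\eqref{xi} started at time $s$ from the vector $\xi_s$. Uniqueness gives
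\begin{equation}\label{cocycle}
\Psi_t=\Psi_{s,t}\Psi_s,\qquad s\le t .
\end{equation}

\section{Proof of the pointwise representation formula and applications}

We denote by $C_b^1(\overline D)$ the functions that, together with their gradient, are bounded and continuous up to the boundary. Let $P_{s,t}$ be the killed transition operator from time $s$ to time $t$.

\begin{theorem}\label{th:point}
Assume (N), and let $f\in C_b^1(\overline D_T)$ vanish on $\partial D_T$. Then $P_Tf\in C^1_b(\overline D_0)$, and for every $x\in\overline D_0$,
\[
\nabla P_Tf(x)=\E\big[\Psi_T^\top\nabla f(Y_T)\big].
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Suppose that $a$ is uniformly elliptic and that $f\in C_c^\infty(D_T)$. Then $u(t,x)=P_{t,T}f(x)$ is smooth on $\{h\ge0\}$ with bounded derivatives, satisfies $\cL u=0$, and vanishes on $\Sigma$. This is classical Schauder theory \cite[Chapter IV]{LSU}: under (N) a smooth change of variables makes the domain a uniformly smooth cylinder, and all compatibility conditions hold. By \eqref{ito}, $\nabla u(t,Y_t)\cdot\xi_t$ is a martingale. Equating its expectations at $0$ and $T$ gives the formula.

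\emph{Step 2.} We remove ellipticity. Add a coordinate $\varepsilon$ that is constant in time, and add to \eqref{sde} the noise $\sin\varepsilon\,dW'$, where $W'$ is an independent Brownian motion in $\R^d$. The resulting diffusion in $\R^{d+1}$ satisfies (N) with the same $h$. If the initial vector is $(v,0)$, the last component of $\xi$ stays zero. The other components form the derivative process of the $d$-dimensional equation with parameter $\varepsilon$.

Lemma \ref{lem:cont}, applied in $\R^{d+1}$, shows that
\[
P^\varepsilon_Tf(x)=\E\big[f(Y^\varepsilon_T)1_{(\tau^\varepsilon>T)}\big]
\qquad\text{and}\qquad
\E\big[(\Psi^\varepsilon_T)^\top\nabla f(Y^\varepsilon_T)\big]
\]
are jointly continuous in $(x,\varepsilon)$. For $0<\varepsilon<1$, the second is the gradient of the first, by Step 1. Both converge locally uniformly as $\varepsilon\to0$, so the same relation holds at $\varepsilon=0$.

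\emph{Step 3.} Let $f$ be as in the statement. Near the boundary $|f|\le Ch(T,\cdot)$. Cutting off and mollifying, we find $f_n\in C^\infty_c(D_T)$ such that $f_n\to f$ and $\nabla f_n\to\nabla f$ boundedly and pointwise in $D_T$. By Lemma \ref{lem:contact}, $\nabla P_Tf_n$ converges boundedly and pointwise to $\E[\Psi_T^\top\nabla f(Y_T)]$. This limit is therefore the weak gradient of $P_Tf$. It is continuous on $\overline D_0$ by Lemma \ref{lem:cont}, which completes the proof.
\end{proof}

\begin{remark}
Since degenerate directions are allowed, a parameter on which the coefficients, the domain and $f$ depend can be treated as one more coordinate. Theorems \ref{th:flow} and \ref{th:point} then also represent the derivative with respect to that parameter, provided that their assumptions hold in the enlarged space. This includes sensitivities to the position of the boundary, which were studied for elliptic diffusions in smooth domains in \cite{CGE}.
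\end{remark}

Our first application concerns functionals of several times. Only the observations made after the last contact are differentiated.

\begin{theorem}\label{th:path}
Assume (N). Let $0<t_1<\dots<t_n\le T$, and let $F\in C^1_b(\overline D_{t_1}\times\dots\times\overline D_{t_n})$ vanish when $x_n\in\partial D_{t_n}$. Then, for $x\in\overline D_0$,
\begin{equation}\label{path}
\nabla_x\E\big[F(X_{t_1},\dots,X_{t_n})1_{(\tau>t_n)}\big]
=\sum_{i=1}^n\E\big[1_{(\rho_{t_n}<t_i)}\Psi_{t_i}^\top\nabla_iF(Y_{t_1},\dots,Y_{t_n})\big].
\end{equation}
\end{theorem}

\begin{proof}
For $n=1$ this is Theorem \ref{th:point}, together with Lemma \ref{lem:contact}. For $n>1$, put $s=t_{n-1}$ and
\[
\widetilde F(x_1,\dots,x_{n-1})=P_{s,t_n}[F(x_1,\dots,x_{n-1},\cdot)](x_{n-1}).
\]
By the Markov property, the expectation on the left of \eqref{path} is unchanged if $F$ is replaced by $\widetilde F$ and $n$ by $n-1$. The function $\widetilde F$ vanishes when $x_{n-1}\in\partial D_s$. By Theorem \ref{th:point} and Lemma \ref{lem:cont}, it belongs to $C_b^1$, and for $i\le n-1$,
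\[
\nabla_i\widetilde F=\E_{s,x_{n-1}}\big[1_{(\rho_{t_n}<s)}\nabla_iF+1_{(i=n-1)}\Psi_{s,t_n}^\top\nabla_nF\big].
\]
Here $Y$ starts from $x_{n-1}$ at time $s$, and $F$ is evaluated at $(x_1,\dots,x_{n-1},Y_{t_n})$. Insert this in the induction hypothesis. The Markov property, \eqref{cocycle} and Lemma \ref{lem:contact} give \eqref{path}.
\end{proof}

The following corollary confirms the uniqueness anticipated in \cite{CK1}.

\begin{corollary}
Let $d=m=1$ and $D_t=(L,\infty)$, let $\sigma$ be bounded below by a positive constant, and fix $x\ge L$. Suppose that $\widetilde\Psi$ is integrable and adapted, and that \eqref{path} holds with $\widetilde\Psi$ in place of $\Psi$ for all times and all $F$. Then $\widetilde\Psi_t=\Psi_t$ almost surely, for each $t\in(0,T]$.
\end{corollary}

\begin{proof}
Let $\Delta=\widetilde\Psi-\Psi$. We show by induction on $n$ that $\E[\Delta_{t_n}\mid Y_{t_1},\dots,Y_{t_n}]=0$ for all $t_1<\dots<t_n$. Subtract the two versions of \eqref{path}, with
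\[
F=Q(x_1,\dots,x_{n-1})\int_L^{x_n}\eta(y)\,dy,\qquad Q\in C_b^1,\quad \eta\in C_c((L,\infty)).
\]
By the Markov property, the term of index $i<n$ is the expectation of $\Delta_{t_i}$ times a bounded function of $Y_{t_1},\dots,Y_{t_i}$. It vanishes by the induction hypothesis. What remains is
\[
\E[\Delta_{t_n}Q(Y_{t_1},\dots,Y_{t_{n-1}})\eta(Y_{t_n})]=0,
\]
which gives the claim. Finally, $Y$ generates the same filtration as $W$, because $dW=\sigma^{-1}1_{(Y>L)}(dY-b\,dt)$. Hence $\Delta_t=0$.
\end{proof}

We end with the BEL formula. As on the half-line, the stochastic integral runs over the last excursion.

\begin{theorem}
Assume (N), and let $a$ be uniformly elliptic. For bounded Borel $f$, $x\in\overline D_0$ and $v\in\R^d$,
\[
v\cdot\nabla P_Tf(x)=\frac1T\,\E\big[f(Y_T)(N_T-N_{\rho_T\vee0})\big],\qquad
N_t=\int_0^t(a^{-1}\sigma_k)\cdot\Psi_{s-}v\,dW^k_s .
\]
\end{theorem}

\begin{proof}
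Let $f\in C_c^\infty(D_T)$, $u(t,\cdot)=P_{t,T}f$ and $U_t=u(t,Y_t)$. The process $U$ vanishes at contact times, and
\[
dU=\sigma_k\cdot\nabla u\,dW^k+\gamma\cdot\nabla u\,dl .
\]
Lemma \ref{lem:bal} and the product rule give
\[
d\big(U(N-N^*)\big)=(N-N^*_-)\,dU+U\,dN+\nabla u\cdot\xi\,dt .
\]
We have $N-N_-^*=0$ $dl$-almost everywhere, so the first two terms are martingale increments. Also $\E[\nabla u(t,Y_t)\cdot\xi_t]=v\cdot\nabla P_Tf(x)$ for every $t$, by Step 1 in the proof of Theorem \ref{th:point}. Taking expectations proves the formula for such $f$.

Schauder estimates bound the first two derivatives of $P_Tf$ on $\overline D_0$ by $C\|f\|_\infty$. Hence, in view of Lemma \ref{lem:contact}, both sides of the formula are stable under bounded pointwise convergence of $f$ on $D_T$. A monotone class argument completes the proof.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:flow}}

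We first construct two auxiliary functions. On $\{|h|<c\}$, the norm $|V|$ is bounded below. So there is a field $e\in C_b^\infty$ with $|e|\le1$ that equals $V/|V|$ on this set. There $e\cdot\nabla h\ge1/\|V\|_\infty$ a.e. Since $h$ and $e$ are Lipschitz in $x$, there are $\theta\in(0,1)$ and $r>0$ such that, for $(t,z)\in\Sigma$ and $|\xi|<r$,
\begin{equation}\label{cone}
e(t,z)\cdot\xi>\theta|\xi|\quad\Longrightarrow\quad h(t,z-\xi)<0<h(t,z+\xi).
\end{equation}

Next, extend $h$ to be constant in time before $0$ and after $T$, and let $\chi\in C_b^\infty$ be its mollification in $(t,x)$ at a small scale $\delta$. By uniform continuity, the $\delta$-neighbourhood of $\Sigma$ lies in $\{|h|<c\}$. Therefore, if $\delta$ is small enough,
\begin{equation}\label{chi}
V\cdot\nabla\chi\ge1-C\delta\ge\tfrac12\qquad\text{on }\Sigma .
\end{equation}
This is the only place where the modulus of continuity in time enters the constants.

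\emph{Existence and uniqueness.} We follow the local method of \cite{AO}. Near a point of $\Sigma$, choose coordinates $y$, smooth in $(t,x)$, in which $V=\partial/\partial y_d$. Then $h$ increases in $y_d$ at rate at least $1$. So the domain is locally $\{y_d>\varphi(t,y')\}$, with $\varphi$ continuous and uniformly Lipschitz in $y'$. The regulator of a continuous path $\eta$ is
\[
l_t=\sup_{s\le t}\big(\varphi(s,\eta'_s)-\eta^d_s\big)^+ ,
\]
which is a Lipschitz function of $\eta$ in the uniform norm. Picard iteration gives a unique solution until the chart is left, and the local solutions paste together into a maximal one. It\^o's formula for $\chi$ and \eqref{chi} give
\[
\tfrac12\,l_t\le2\|\chi\|_\infty+Ct+\Big|\int_0^t\sigma_k\cdot\nabla\chi\,dW^k\Big| .
\]
Thus $l$ and $Y$ have finite limits at the end of the maximal interval, and the solution is global.

\emph{The estimate \eqref{lip}.} Let $p=2n$ with $n\ge3$. With $e=e(t,z)$, define
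\[
F(t,z,\xi)=\big(|\xi|^2-(e\cdot\xi)^2\big)^n+\big((e\cdot\xi)^2-\theta^2|\xi|^2\big)_+^n .
\]
This function is $C^2$ and comparable to $|\xi|^p$. Any of its derivatives of order at most two that involves $i$ differentiations in $\xi$ is bounded by $C|\xi|^{p-i}$. On $\Sigma$ we have $|e|=1$, and so
\[
e\cdot\nabla_\xi F=2n(1-\theta^2)\,(e\cdot\xi)\,\big((e\cdot\xi)^2-\theta^2|\xi|^2\big)_+^{n-1}.
\]
For $(t,z)\in\Sigma$ we deduce that
\begin{equation}\label{sign}
\begin{aligned}
V(t,z)\cdot\nabla_\xi F(t,z,\xi)&\le C|\xi|^p&&\text{if }z-\xi\in\overline D_t,\\
-V(t,z)\cdot\nabla_\xi F(t,z,\xi)&\le C|\xi|^p&&\text{if }z+\xi\in\overline D_t .
\end{aligned}
\end{equation}
Indeed, the left-hand sides are non-positive when $|\xi|<r$, by \eqref{cone}, and $|\xi|^{p-1}\le|\xi|^p/r$ otherwise.

Let $(Y,l)$ and $(Y',l')$ start from $x$ and $y$, and put $F_t=F(t,Y_t,Y_t-Y'_t)$. In It\^o's formula for $F_t$, the coefficients of $dt$ and $dW$ are bounded by $CF_t$ in absolute value. The coefficient of $dl$ is at most $CF_t$, by the first line of \eqref{sign}. The coefficient of $dl'$ is at most $CF_t$ by the second line, since replacing $Y_t$ by $Y'_t$ in the second argument of $\nabla_\xi F$ costs at most $CF_t$. By \eqref{chi}, if we choose first $\lambda$ and then $\mu$ large enough, the process
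\[
\exp\big(-\mu t-\lambda\chi(t,Y_t)-\lambda\chi(t,Y'_t)\big)F_t
\]
is a non-negative local supermartingale, hence a supermartingale. As $\chi$ is bounded, this fact and the maximal inequality give \eqref{lip}.

\emph{Sobolev regularity.} Kolmogorov's criterion gives the continuous version. Let $B$ be a ball with closure in $D_0$. By \eqref{lip}, the difference quotients of $Y_T$ have norm at most $C_p|B|^{1/p}$ in $L^p(\Omega\times B)$. A weak limit point is almost surely the distributional derivative, and $\E\int_B|\nabla Y_T|^p\,dy\le C_p|B|$. Since $B$ is arbitrary, the bound for a.e.\ $y$ follows. \qed

\subsection{Proofs of the lemmas in Section \ref{sec:der}}

Put $\vartheta^k_t=(\sigma_k\cdot\nabla h)(t,Y_t)$ and $M_t=\int_0^t\vartheta_s\cdot dW_s$. Then $|\vartheta_t|^2=A(t,Y_t)$, and
\begin{equation}\label{h}
h(t,Y_t)=h(0,x)+\int_0^t\cL h(s,Y_s)\,ds+M_t+l_t .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
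Let $E=\{Y_t\in\partial D_t\}$. On $E$, \eqref{h} gives $M_t-M_{t-\delta}\le C\delta$ for all small $\delta$. Let $\mathcal N_\delta=\delta^{-1/2}(W_t-W_{t-\delta})$. Since $\vartheta$ is bounded and continuous,
\[
\delta^{-1/2}(M_t-M_{t-\delta})-\vartheta_t\cdot\mathcal N_\delta\to0\quad\text{in probability}.
\]
The pair $(1_E,\vartheta_t)$ is a limit of $\mathcal F_{t-\delta}$-measurable variables, which are independent of $\mathcal N_\delta$. So $(1_E,\vartheta_t,\mathcal N_\delta)$ converges in law to $(1_E,\vartheta_t,\mathcal N)$, with $\mathcal N$ an independent standard Gaussian vector. As $\vartheta_t\ne0$ on $E$,
\[
\PP(E)\le\PP(E,\ \vartheta_t\cdot\mathcal N\le0)=\tfrac12\PP(E).
\]
Hence $\PP(E)=0$.

Now let $S$ be the first contact time at or after a fixed rational time. On $\{S<T\}$, \eqref{h} gives
\[
l_{S+\delta}-l_S\ge-C\delta-(M_{S+\delta}-M_S).
\]
Just after $S$ we have $d[M]_t/dt\ge c$. By a time change and the law of the iterated logarithm, the right-hand side is positive for arbitrarily small $\delta$. So $S$ lies in the support of $dl$. These times are dense among the contact times in $[0,T)$, and the support is closed.
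\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bal}]
Let $S_i$ be the first contact time at or after $i/n$, or $\infty$ if there is none. Put $j^n_t=j_{S_i}$ on $[S_i,S_{i+1})$, and $j^n_t=0$ before $S_0=\tau$. This process changes only at times where $U=0$, so $j^n_tU_t=\int_0^tj^n_{s-}\,dU_s$. If $S_i\le t<S_{i+1}$, then $i/n\le S_i\le\rho_t<(i+1)/n$. Hence $j^n\to j^*$ uniformly, and we can pass to the limit in the stochastic integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Let $x_n\to x$, and mark with $n$ the objects started from $x_n$. By \eqref{lip} and \eqref{h}, $(Y^n,l^n)\to(Y,l)$ uniformly in probability. It suffices to argue along a subsequence for which the convergence is almost sure.

Fix $t>0$. If $\tau>t$, then $\tau^n>t$ for large $n$. If $\tau\le t$, Lemma \ref{lem:contact} shows that almost surely $\rho_t<t$ and $\rho_t$ lies in the support of $dl$. For small $\delta$ and large $n$, the process $l^n$ then increases somewhere within distance $\delta$ of $\rho_t$, while $Y^n$ has no contact in $[\rho_t+\delta,t]$. Thus $\tau^n\le t$ for large $n$, and $\rho^n_t\to\rho_t$. This proves the assertion for $1_{(\tau>t)}$; the one for $Y_t$ is in \eqref{lip}.

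Write $S=(K,\alpha)$. Let $\Lambda_t$ and $\Lambda^n_t$ be the linear maps $S\mapsto\xi_t$ defined by \eqref{xi} for $Y$ and $Y^n$. By the previous paragraph, \eqref{sup} and dominated convergence, $\Lambda_t^n(S)\to\Lambda_t(S)$ in $L^2$ for each $t>0$. The coefficients in \eqref{K} and \eqref{al} are bounded and continuous. Doob's inequality and \eqref{sup} therefore give
\[
\E\sup_{s\le t}|S^n_s-S_s|^2\le\varepsilon_n+C\int_0^t\E\sup_{r\le s}|S^n_r-S_r|^2\,ds,\qquad \varepsilon_n\to0 .
\]
By Gronwall's lemma, $S^n\to S$ uniformly in $L^2$. Hence
\[
\xi^n_t=\Lambda^n_t(S^n-S)+\Lambda^n_t(S)\to\xi_t\quad\text{in }L^2. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Air} H. Airault, Perturbations singuli\`eres et solutions stochastiques de probl\`emes de D. Neumann-Spencer, \emph{J. Math. Pures Appl.} 55 (1976).

\bibitem{AO} R. F. Anderson and S. Orey, Small random perturbation of dynamical systems with reflecting boundary, \emph{Nagoya Math. J.} 60 (1976).

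\bibitem{And} S. Andres, Pathwise differentiability for SDEs in a smooth domain with reflection, \emph{Electron. J. Probab.} 16 (2011).

\bibitem{AY} J. Az\'ema and M. Yor, En guise d'introduction, in \emph{Temps locaux}, Ast\'erisque 52--53 (1978).

\bibitem{Bur} K. Burdzy, Differentiability of stochastic flow of reflected Brownian motions, \emph{Electron. J. Probab.} 14 (2009).

\bibitem{BCS} K. Burdzy, Z.-Q. Chen and J. Sylvester, The heat equation and reflected Brownian motion in time-dependent domains, \emph{Ann. Probab.} 32 (2004).

\bibitem{CGE} C. Costantini, E. Gobet and N. El Karoui, Boundary sensitivities for diffusion processes in time dependent domains, \emph{Appl. Math. Optim.} 54 (2006).

\bibitem{CK1} D. Crisan and A. Kohatsu-Higa, A probabilistic representation of the derivative of a one dimensional killed diffusion semigroup, arXiv:2312.07084.

\bibitem{CK2} D. Crisan and A. Kohatsu-Higa, Probabilistic representation of the gradient of a killed diffusion semigroup: the half-space case, arXiv:2312.07096.

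\bibitem{dL} L. L. de Lima, A Feynman-Kac formula for differential forms on manifolds with boundary and geometric applications, \emph{Pacific J. Math.} 289 (2017).

\bibitem{DZ} J.-D. Deuschel and L. Zambotti, Bismut-Elworthy's formula and random walk representation for SDEs with reflection, \emph{Stochastic Process. Appl.} 115 (2005).

\bibitem{DI} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains, \emph{Ann. Probab.} 21 (1993).

\bibitem{Elw} K. D. Elworthy, Stochastic flows on Riemannian manifolds, in \emph{Diffusion Processes and Related Problems in Analysis II}, Birkh\"auser, 1992.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fre} M. Freidlin, \emph{Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{FKL} N. Frikha, A. Kohatsu-Higa and L. Li, Integration by parts formula for killed processes: a point of view from approximation theory, \emph{Electron. J. Probab.} 24 (2019).

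\bibitem{Hsu} E. P. Hsu, Multiplicative functional for the heat equation on manifolds with boundary, \emph{Michigan Math. J.} 50 (2002).

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Kry} N. V. Krylov, Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes, \emph{Electron. J. Probab.} 9 (2004).

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984).

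\bibitem{LO} N. L. P. Lundstr\"om and T. \"Onskog, Stochastic and partial differential equations on non-smooth time-dependent domains, \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{Pil} A. Yu. Pilipenko, Transfer of absolute continuity by a flow generated by a stochastic equation with reflection, \emph{Ukrainian Math. J.} 58 (2006).

\bibitem{Sie} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, \emph{Ann. Probab.} 4 (1976).

\bibitem{STW} F. Soucaliuc, B. T\'oth and W. Werner, Reflection and coalescence between independent one-dimensional Brownian paths, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).

\bibitem{Tha} A. Thalmaier, On the differentiation of heat semigroups and Poisson integrals, \emph{Stochastics Stochastics Rep.} 61 (1997).

\end{thebibliography}

\end{document}
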